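\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\oH}{\mathring{\mathrm H}^{1}}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\sh}{\mathsf h}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L_\infty}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ind}{ind}
\title{Liouville systems at resonance:\\Solvability, degree and unbalanced blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
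\begin{document}
\maketitle

\begin{abstract}
We consider a Liouville system with at least two components on a closed
surface, under the Lin--Zhang hypotheses. For a residual set of weights,
we prove that it is solvable for every parameter beyond the second
critical hypersurface, resonant or not. For given weights, we obtain an
existence criterion and compute the Leray--Schauder degree at resonance.
Every resonant parameter nevertheless admits weights without a solution,
and such weights fill an open set only on the first hypersurface. The
proofs rest on a description of blow-up from both sides of a critical
hypersurface. Every nondegenerate critical point of the reduced
functional is a blow-up configuration, whether or not it is balanced, and
unbalanced blow-up approaches the hypersurface from above at a
logarithmic rate.
\end{abstract}

\tableofcontents

\section{Introduction}

We determine how resonance affects the solvability of a Liouville system
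with at least two components.

Let $(M,g)$ be a closed connected Riemann surface of area one, let
$n\ge2$, and consider
\begin{equation}\label{eq:system}
 -\Delta_g u_i=\sum_{j=1}^n a_{ij}\rho_j
 \left(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}\,dV_g}-1\right),
 \qquad i=1,\ldots,n.
\end{equation}
Here $\rho\in(0,\infty)^n$, and the weight $h=(h_i)$ belongs to
$\mathcal W:=C^2(M;(0,\infty)^n)$. Solutions are sought in
$\mathcal H:=(\oH)^n$, where $\oH$ is the space of $H^1$ functions of
mean zero with the Dirichlet norm $\|\cdot\|$. The matrix $A=(a_{ij})$
and its inverse $(a^{ij})$ satisfy the conditions of Lin and Zhang:
\begin{enumerate}[label=(H\arabic*)]
\item $A$ is symmetric, nonnegative, irreducible and invertible;
\item $a^{ii}\le0\le a^{ij}$ for $i\ne j$, and every row sum of $A^{-1}$
is nonnegative.
\end{enumerate}
With $\one=(1,\ldots,1)$, set
\[
 \la\xi,\xi'\ra:=\xi^TA\xi',\qquad
 \fn(\xi):=\frac{\la\xi,\xi\ra}{\one\cdot\xi},\qquad
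 \Lambda(\xi):=4\,\one\cdot\xi-\la\xi,\xi\ra .
\]
The critical hypersurfaces are
$\Gamma_N:=\{\rho\in(0,\infty)^n:\fn(\rho)=8\pi N\}$, $N\ge1$, and their
points are called resonant. Thus $\Gamma_N$ is the zero set of
$\Lambda_N(\rho):=\Lambda(\rho/2\pi N)$, and $\Lambda_N>0$ on its lower
side. Lin and Zhang \cite{LZ2011} proved that solutions are bounded away
from resonance, and that the Leray--Schauder degree is
\begin{equation}\label{eq:LZ}
 \mathsf D_N:=\prod_{j=1}^{N-1}\frac{j-\chi(M)}{j}
 \qquad\text{for }8\pi(N-1)<\fn(\rho)<8\pi N .
\end{equation}
This gives nonresonant existence in positive genus. On the sphere,
Jevnikar and Moon \cite{JM} treated two components with purely mutual
interaction in part of the nonresonant range.

For the scalar equation, nonresonant existence is due to Chen and Lin
\cite{CL2002,CL2003} and Djadli \cite{Djadli}. At resonance there is the
Kazdan--Warner obstruction \cite{KW}, while existence criteria and degree
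formulas were obtained in \cite{DJLW,CL2003,ABL,ABA}. For systems, sharp
blow-up estimates were studied by Lin and Zhang \cite{LZ2013} for one
bubble and by Huang and Zhang \cite{HZ} for several. Cheng, Li and Zhang
\cite{CLZ} constructed bubbling solutions on a flat torus.

The closest works are two papers of Ahmedou, Fey, Hu and Zhang. They
attach to $\rho\in\Gamma_N$ a reduced functional $F$ of $N$ points, a
balance condition on configurations, and a coefficient $\cL$ at balanced
configurations; see Section~\ref{sec:balance}. Assuming that $F$ is
Morse, they show in \cite{AFHZI} that blow-up from the lower side occurs
only at balanced critical points. Assuming also that $\cL\ne0$ at these
points, they identify in \cite{AFHZII} the critical points at infinity of
a pseudogradient with $\mathcal K^-_\infty/\mathcal S_N$. Here
$\mathcal K^-_\infty$ is the set of balanced critical points with
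$\cL<0$, and $\mathcal S_N$ acts by permutations. Neither paper decides
existence at resonance or computes the degree there.

Our first result says that, for one generic choice of the weight, none of
the higher resonances obstructs existence.

\begin{theorem}\label{thm:generic}
On every closed surface there is a residual set of weights
$h\in\mathcal W$ for which \eqref{eq:system} has a solution for every
$\rho$ with $\fn(\rho)>16\pi$. For these weights, the parameters without
a solution lie in the union of $\Gamma_1$ and a discrete subset of
$\Gamma_2$.
\end{theorem}

For a given weight we have the following criterion and degree formula.
Its hypotheses in (ii) are weaker than those of \cite{AFHZII}. We write
$\ind(p)$ for the Morse index of $F$ at $p$.

\begin{theorem}\label{thm:degree}
Let $N\ge1$, $\rho\in\Gamma_N$ and $h\in\mathcal W$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $F$ has no balanced critical point with $\cL\le0$, then
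\eqref{eq:system} has a solution.
\item Suppose that every balanced critical point with $\cL\le0$ is
nondegenerate and has $\cL<0$. Then $\mathcal K_\infty^-$ is finite, the
solution set is compact, and its Leray--Schauder degree is
\[
 \mathsf D(\rho)=\mathsf D_N-
 \sum_{p\in\mathcal K_\infty^-/\mathcal S_N}(-1)^{3N-1-\ind(p)} .
\]
\end{enumerate}
\end{theorem}

Some condition on the weight is necessary at every resonant parameter.

\begin{theorem}\label{thm:nonexistence}
Let $\mathcal U_\rho\subset\mathcal W$ be the set of weights for which
\eqref{eq:system} has no solution. On every closed surface,
$\mathcal U_\rho$ is nonempty if and only if $\rho$ is resonant. It has
interior points if $\rho\in\Gamma_1$, and it is nowhere dense if
$\rho\in\Gamma_N$ with $N\ge2$.
\end{theorem}

These results rest on a description of blow-up from both sides of
$\Gamma_N$. It involves a second coefficient $\mathcal Q(p)\ge0$, which
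vanishes exactly at balanced configurations, and a rate $\Psi(\lambda)$,
which decays like a power of $\lambda$. Both are defined in
Section~\ref{sec:balance}.

\begin{theorem}\label{thm:blowup}
Let $N\ge1$, $\rho\in\Gamma_N$ and $h\in\mathcal W$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $u^k$ solve \eqref{eq:system} with parameters
$\rho^k=(1+t_k)\rho$, where $t_k\to0$ and $\|u^k\|\to\infty$. A
subsequence concentrates at a critical point $p^*$ of $F$, with
comparable scales $\lambda_1,\ldots,\lambda_N$. With
$L:=N^{-1}\sum_s\log\lambda_s$,
\begin{equation}\label{eq:unbalanced}
 \Lambda_N(\rho^k)=-\bigl(\mathcal Q(p^*)+o(1)\bigr)L^{-2}.
\end{equation}
If $p^*$ is balanced, then
\begin{equation}\label{eq:balanced}
 \Lambda_N(\rho^k)\le-\bigl(\cL(p^*)+o(1)\bigr)\Psi(e^L),
\end{equation}
with equality if $p^*$ is nondegenerate.
\item Every isolated critical point of $F$ at which $\nabla F$ has
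nonzero Brouwer index is the limit of such a sequence, whether or not it
is balanced.
\end{enumerate}
\end{theorem}

Balance consists of $(n-1)(N-1)$ equations. For $N\ge2$ and a generic
weight, no critical point satisfies them. Hence the balance relations,
which hold on the lower side by \cite{AFHZI} (compare the relations in
\cite{HZ}), fail in general on the upper side. Generic multiple bubbling
is unbalanced, and its scales grow like
$\exp(c\,|\rho^k-\rho|^{-1/2})$. This has no scalar counterpart.

We now describe the proofs and their sources. The local mass of a bubble
lies close to a strictly convex hypersurface. At an unbalanced
configuration the local masses differ by order $L^{-1}$, and convexity
puts their sum above $\Gamma_N$. An identity for the variance of the
local masses is used in \cite{AFHZI}. For equal decay exponents, a term
of order $L^{-2}$ appears in the reduced energy of \cite{AFHZII}. To
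construct and count blow-up solutions, we prescribe the norm of the
solution and treat the parameter as an unknown. The deformation to the
scalar equation, by which Lin and Zhang proved \eqref{eq:LZ}, can then be
localized at one configuration, where the computation of Chen and Lin
applies. For existence on all surfaces we maximize over the negative
directions of $A^{-1}$, as in \cite{JM}, and use the barycenter scheme of
\cite{DM,Djadli} through the dual functional. Nonexistence follows from a
Pohozaev identity for weights with one sharp peak. We do not prove
uniqueness of the blow-up solutions or Morse inequalities.

Section~\ref{sec:2} collects the algebra of the masses and defines the
reduced quantities. Section~\ref{sec:3} contains the blow-up analysis.
Section~\ref{sec:4} computes the degree carried by a blow-up
configuration. Section~\ref{sec:5} treats existence and nonexistence and
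completes the proofs.

\section{Preliminary}\label{sec:2}

\subsection{The mass hypersurface and the entire profile}

Since we shall deform $A$, we use the following condition, for any
$n\ge1$:
\begin{equation}\label{eq:H}\tag{H}
\begin{gathered}
 A\text{ is symmetric, nonnegative and nonzero, and}\\
 \la\xi,\xi\ra<0\text{ whenever }\xi\ne0\text{ and }\one\cdot\xi=0 .
\end{gathered}
\end{equation}
It is preserved by convex combinations and passes to nonzero principal
submatrices. Inequalities between vectors are componentwise. Set
$\fn(0):=0$ and
\[
 \cM:=\{\sigma\ge0:\sigma\ne0,\ \Lambda(\sigma)=0\},\qquad
 q(\sigma):=A\sigma-2\cdot\one .
\]
For $\sigma\in\cM$ and $e\in\R^n$,
\begin{equation}\label{eq:taylor}
 \Lambda(\sigma+e)=-2q(\sigma)\cdot e-\la e,e\ra .
\end{equation}

The next lemma expresses the convexity of $\cM$; compare
\cite[Section~2]{LZ2011} and \cite[Lemma~3.1]{AFHZI}.

\begin{lemma}\label{lem:algebra}
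Conditions \textup{(H1)--(H2)} imply \eqref{eq:H}. Under \eqref{eq:H},
the matrix $A$ satisfies \textup{(H1)} and has signature $(1,n-1)$, and
$\fn$ is superadditive and nondecreasing on $[0,\infty)^n$. Moreover,
for $\sigma\in\cM$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $q_i(\sigma)>0$ for all $i$, and $\la\cdot,\cdot\ra$ is negative
definite on $q(\sigma)^\perp$;
\item $q(\sigma)\cdot(\sigma'-\sigma)
=-\frac12\la\sigma'-\sigma,\sigma'-\sigma\ra>0$ for
$\sigma'\in\cM\setminus\{\sigma\}$;
\item $\Lambda(\sigma+e)<0$ if $e\ge0$ and $e\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (H1)--(H2). The matrix $A^{-1}$ is irreducible and nonnegative off
the diagonal, so its largest eigenvalue $\kappa$ is simple and has a
positive eigenvector. This is the Perron vector of $A$, and $1/\kappa$ is
the spectral radius of $A$. A second positive eigenvalue of $A^{-1}$
would give a larger eigenvalue of $A$. Thus the signature is $(1,n-1)$.
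The vector $c:=2A^{-1}\one\ge0$ satisfies $\la c,c\ra=2\,\one\cdot c>0$,
and $\one^\perp$ is its complement for $\la\cdot,\cdot\ra$. This proves
\eqref{eq:H}.

Assume \eqref{eq:H}. Since $\la\one,\one\ra>0$, the signature is
$(1,n-1)$, and again $\la c,c\ra>0$. The vector $e_i-e_j$ gives
$a_{ij}>0$ for $i\ne j$. The function $\fn$ is nonnegative, homogeneous
of degree one, and concave on the simplex. Hence it is superadditive and
nondecreasing.

For $\sigma\in\cM$ we have $\la\sigma-c,\sigma-c\ra=\la c,c\ra$ and
$\la\sigma-c,c\ra>-\la c,c\ra$. By the reverse Cauchy--Schwarz
inequality, $\sigma-c$ and $c$ lie in the same component of
$\{\la\xi,\xi\ra>0\}$. Each $e_i$ lies in the closure of this component,
because $\la e_i,e_i\ra\ge0$ and $\la e_i,c\ra=2$. Since
$q(\sigma)\cdot\xi=\la\sigma-c,\xi\ra$, we obtain (a), and also
$q(\sigma)\cdot(\sigma'-\sigma)=\la\sigma-c,\sigma'-c\ra-\la c,c\ra>0$.
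The rest follows from \eqref{eq:taylor}.
\end{proof}

Set $\cN[f](y):=-\frac1{2\pi}\int_{\R^2}\log|y-y'|f(y')\,dy'$. We use the
following classification. The identity, symmetry and existence are proved
in \cite{CSW} (see also \cite{ChenLi,CK}), uniqueness in
\cite[Theorem~1.1]{LZ2010}, and nondegeneracy in
\cite[Theorem~2.1]{LZ2013}. The inequalities for proper subsystems
required in \cite{CSW} follow from Lemma~\ref{lem:algebra}(c).

\begin{theorem}\label{thm:entire}
Assume \eqref{eq:H}. Let $-\Delta v_i=\sum_ja_{ij}e^{v_j}$ in $\R^2$,
with $\sigma_i:=\frac1{2\pi}\int e^{v_i}<\infty$. Then $\sigma\in\cM$,
the $v_i$ are radial about a common point, and for some constants $\fc_i$,
\[
 v_i=\sum_ja_{ij}\cN[e^{v_j}]+\fc_i
 =-(A\sigma)_i\log|y|+\fc_i+o(1)\qquad\text{as }|y|\to\infty .
\]
Each positive $\sigma\in\cM$ is the mass of exactly one solution, up to
translation and dilation. The bounded solutions of
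$-\Delta Z_i=\sum_ja_{ij}e^{v_j}Z_j$ are spanned by
$(2+y\cdot\nabla v_i)_i$, $\partial_1v$ and $\partial_2v$.
\end{theorem}

\subsection{Balance and the two coefficients}\label{sec:balance}

Fix $\rho\in\Gamma_N$, and set
\[
 \sigma:=\frac{\rho}{2\pi N},\qquad m:=A\sigma,\qquad q:=q(\sigma),
 \qquad \widehat q:=\min_iq_i .
\]
Then $\sigma\cdot m=4\,\one\cdot\sigma$ and
$\sigma\cdot q=2\,\one\cdot\sigma$. Hence $0<\widehat q<2$, or $q_i=2$
for all $i$. Let $v$ be the entire solution of mass $\sigma$ that is
radial about $0$ and has $\max_iv_i(0)=0$. Set
\[
 \Psi(\lambda):=\begin{cases}\lambda^{-\widehat q},&\widehat q<2,\\
 \lambda^{-2}\log\lambda,&\widehat q=2,\end{cases}
 \qquad \alpha:=\min\{1,2\widehat q/3\}.
\]
Note that $\alpha<\widehat q$ and $\lambda^{-2\alpha}=o(\Psi(\lambda))$.

Let $G$ be the Green function of $-\Delta_g$ with mean zero. In an
isothermal chart with $g=e^\varphi|dx|^2$, write
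$G(x,y)=-\frac1{2\pi}\log|x-y|+H(x,y)$. The Robin function
$R^g(x):=H(x,x)+\varphi(x)/4\pi$ does not depend on the chart. A chart is
\emph{normalized} at its origin if $\varphi(0)=0$ and
$\nabla\varphi(0)=0$. On the space $\mathcal X_N$ of $N$-tuples of
distinct points, define
\begin{gather*}
 \cG_s(p):=R^g(p_s)+\sum_{s'\ne s}G(p_s,p_{s'}),\qquad
 B^s(p):=\log h(p_s)+2\pi\cG_s(p)\,m\in\R^n,\\
 F(p):=\sum_{s=1}^N\bigl(\log\bar h(p_s)+4\pi\cG_s(p)\bigr),\qquad
 \log\bar h:=\frac{\sigma\cdot\log h}{\one\cdot\sigma}.
\end{gather*}
Up to a positive factor, $F$ is the reduced functional of \cite{AFHZII}.
It is also the reduced functional of the scalar equation with weight
$\bar h$. In a chart containing $p_s$, set
\[
 \sh_{i,s}(x;p):=h_i(x)\exp\Bigl(\varphi(x)+2\pi m_i
 \Bigl[H(x,p_s)+\sum_{s'\ne s}G(x,p_{s'})\Bigr]\Bigr).
\]
Using $\sigma\cdot m=4\,\one\cdot\sigma$, we find
\begin{equation}\label{eq:intrinsic}
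\begin{aligned}
 \log\sh_{i,s}(p_s;p)&=B_i^s(p)-\tfrac12q_i\varphi(p_s),\\
 \sum_i\sigma_i\nabla_x\log\sh_{i,s}(p_s;p)
 &=(\one\cdot\sigma)\nabla_{p_s}F(p).
\end{aligned}
\end{equation}

By Lemma~\ref{lem:algebra}(a), $\R^n=\R q\oplus A(q^\perp)$. Define
$\Pi\colon\R^n\to q^\perp$ by $\xi-A\Pi\xi\in\R q$. Then $\Pi q=0$ and
$\Pi Ae=e+O(|q\cdot e|)$. With $\bar B:=N^{-1}\sum_sB^s$, define
$\vartheta_s(p)\in\R$, $\xi^s(p)\in q^\perp$ and $\mathcal Q(p)$ by
\[
 \bar B-B^s=\vartheta_sq+A\xi^s,\qquad
 \mathcal Q:=-\frac1N\sum_s\la\xi^s,\xi^s\ra\ge0 .
\]
The configuration $p$ is \emph{balanced} if $B^s-B^{s'}\in\R q$ for all
$s,s'$, that is, if $\mathcal Q(p)=0$. This is the condition of
\cite{AFHZI,AFHZII}, with relative log-scales $\vartheta_s$.

Let $p$ be balanced. Use normalized charts at the $p_s$, and let $M_r$ be
the complement of the coordinate disks of radius $r$. If $\widehat q<2$,
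set
\[
 \cL(p):=\frac{\widehat q}{\pi N}\sum_{i:\,q_i=\widehat q}
 e^{\fc_i-\bar B_i}\lim_{r\to0}\Bigl[
 \int_{M_r}h_ie^{2\pi m_i\sum_sG(\cdot,p_s)}dV_g
 -\frac{2\pi}{\widehat q\,r^{\widehat q}}\sum_se^{B_i^s}\Bigr].
\]
The limit exists because the integrand equals
$|x|^{-m_i}\sh_{i,s}\,dx$ near $p_s$. If $\widehat q=2$, set
\[
 \cL(p):=\frac1N\sum_{i,s}e^{\fc_i-\bar B_i}\Delta\sh_{i,s}(0;p).
\]
These are the coefficients of \cite{AFHZII}.

Critical configurations do not collide.

\begin{lemma}\label{lem:collision}
If $\log\bar h$ stays bounded in $C^1(M)$, the critical points of $F$
stay in a compact subset of $\mathcal X_N$.
\end{lemma}

\begin{proof}
Suppose that, along a sequence of critical points, exactly the entries
$p_1,\ldots,p_j$ tend to a given point, with $j\ge2$. In a chart there,
each pair contributes $-4\log|p_s-p_{s'}|$ to $F$, and the other terms
have bounded gradients in these entries. Hence
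\[
 0=\sum_{s\le j}(p_s-p_1)\cdot\nabla_{p_s}F=-2j(j-1)+o(1),
\]
a contradiction.
\end{proof}

Values and gradients at distinct points can be prescribed freely. Near a
compact subset of $\mathcal X_N$, this can be done within one
finite-dimensional space of smooth functions. We always apply the
parametric transversality theorem to such a space. In particular, a
small smooth perturbation of a smooth $\bar h$ makes $F$ Morse.

\section{Blow-up from both sides of a critical hypersurface}\label{sec:3}

\subsection{Local masses}

Let $u^k$ solve \eqref{eq:system} with data $A^k,\rho^k,h^k$. We assume
that $A^k\to A$, all these matrices satisfying \eqref{eq:H}, that
$\rho^k\to\rho\in(0,\infty)^n$, and that $h_i^k\ge c>0$. There are two
cases; the second is needed only for nonexistence.
\begin{itemize}
\item[(R)] $h^k\to h$ in $\mathcal W$ and $\|u^k\|\to\infty$. Set $M':=M$.
\item[(P)] $\log h^k$ converges in $C^2_{\rm loc}(M')$, where
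$M':=M\setminus\{o\}$, and $\int_Mh_i^k\to\infty$ for every $i$.
\end{itemize}
We pass to subsequences freely and usually omit $k$. Set
\[
 z_i:=\log\Bigl(\frac1{\rho_i^k}\int_Mh_ie^{u_i}dV_g\Bigr),\qquad
 d\mu_i:=\frac{h_ie^{u_i-z_i}}{2\pi}\,dV_g,\qquad
 \delta:=\max_ie^{-z_i}.
\]
Then $\mu(M)=\rho^k/2\pi$ and $u_i=2\pi\sum_ja_{ij}G*\mu_j\ge-C$. Thus
$z_i\ge-C$, and $z_i\to\infty$ in case (P). Let $\mu^\infty$ be the weak
limit of $\mu$.

On an isothermal disk $D$, write $2\pi\,d\mu_i=e^{V_i}dx$. Then
\begin{align}
 V_i(x)&=-\sum_ja_{ij}\int_D\log|x-y|\,d\mu_j(y)+\psi_i(x)-z_i,
 \label{eq:rep}\\
 \psi_i&:=\log h_i+\varphi+2\pi\sum_ja_{ij}
 \Bigl(\int_DH(\cdot,y)\,d\mu_j+\int_{M\setminus D}G(\cdot,y)\,d\mu_j\Bigr).
 \label{eq:psi}
\end{align}
The function $\psi_i-\log h_i$ has bounded Laplacian in $D$. It is bounded
in $C^1(\overline D)$ if the density of $\mu$ is bounded near
$\partial D$. Let $D=\{|x-p|<r\}$. Integrate
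$\sum_i\operatorname{div}((x-p)e^{V_i})$ and $\sum_i\nabla e^{V_i}$ over
$D$, insert \eqref{eq:rep}, and symmetrize the double integrals. This
gives the Pohozaev identities
\begin{align}
 \Lambda(\mu(D))&=\frac r\pi\sum_i\int_{\partial D}e^{V_i}
 -2\sum_i\int_D(x-p)\cdot\nabla\psi_i\,d\mu_i,\label{eq:poh}\\
 \sum_i\int_D\nabla\psi_i\,d\mu_i
 &=\frac1{2\pi}\sum_i\int_{\partial D}e^{V_i}\,\frac{x-p}r .
 \label{eq:force0}
\end{align}

The next lemma extracts a bubble and relates its height to $z$.

\begin{lemma}\label{lem:height}
Let $p$ converge to an interior point of $D$, let
$\lambda=e^\ell\to\infty$, and set
$\widetilde V_i(y):=V_i(p+y/\lambda)-2\ell$ and
$\widetilde\psi_i(y):=\psi_i(p+y/\lambda)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $\max_i\widetilde V_i(0)=0$, and that
$\widetilde V_i\le o(1)$ and $\Delta\widetilde\psi_i\to0$ locally
uniformly. Then each $\widetilde V_i$ converges in $C^1_{\rm loc}$ or
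tends to $-\infty$ locally uniformly. The mass vector of the limit
belongs to $\cM$.
\item Suppose that $V_i\le2\ell+C$ on $D$, that $\widetilde\psi_i$ has
locally bounded oscillation, that $\mu(D)\to\sigma'$, and that the
rescaled measures $e^{\widetilde V_i}dy$ are tight. Then
\[
 z_i\ge\psi_i(p)+\bigl(q_i(\sigma')+o(1)\bigr)\ell,
 \qquad\text{with equality if }\sigma_i'>0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The alternative in (a) follows from Harnack's inequality. The convergent
components solve the entire system of a principal submatrix, with finite
mass. This submatrix is nonzero, since the exponential of an entire
harmonic function is not integrable. Now apply Theorem~\ref{thm:entire}.

For (b), let $y$ stay bounded. The integral
$\int\log|y-y'|e^{\widetilde V_j(y')}dy'$ over the rescaled disk is
$o(\ell)$. Indeed, the density is bounded and tight, and
$\log|y-y'|\le\ell+C$. Hence \eqref{eq:rep} gives
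$\widetilde V_i(y)=\psi_i(p)-z_i+(q_i(\sigma')+o(1))\ell$. The left side
is bounded above. If $\sigma_i'>0$, its maximum over a large fixed ball
is also bounded below.
\end{proof}

Each blow-up point in $M'$ carries a single bubble.

\begin{lemma}\label{lem:points}
We have $\delta\to0$. There are finitely many points
$x_1,\ldots,x_J\in M'$ such that $u$ is locally bounded in the rest of
$M'$, where the density of $\mu$ is therefore locally $O(\delta)$. The
masses $\sigma^s:=\mu^\infty(\{x_s\})$ belong to $\cM$. Both parts of
Lemma~\ref{lem:height} apply, with mass $\sigma^s$, at the point where
$\max_iV_i$ attains its maximum $2\ell_s$ near $x_s$.
\end{lemma}

\begin{proof}
We follow \cite{BM}. If $x\in M'$ and every entry of
$A\mu^\infty(\{x\})$ is less than one, Jensen's inequality in
\eqref{eq:rep} bounds all $e^{V_i}$ in $L^2$ near $x$. Then $u$ is
bounded near $x$. Let $x_1,\ldots,x_J$ be the remaining points of $M'$.
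In case (R) we have $J\ge1$.

Lemma~\ref{lem:height}(a), applied at the maximum point near $x_s$, gives
$\sigma'\in\cM$ with $\sigma'\le\sigma^s$. Thus $(A\sigma^s)_i>2$ for
every $i$. Since
$\liminf u_i\ge-(A\sigma^s)_i\log d_g(\cdot,x_s)-C$, Fatou's lemma gives
$z_i\to\infty$ also in case (R). Hence $\delta\to0$, and \eqref{eq:poh}
on a disk about $x_s$ yields $\Lambda(\sigma^s)=0$. By
Lemma~\ref{lem:algebra}(c), $\sigma^s=\sigma'$. This equality is the
tightness required in Lemma~\ref{lem:height}(b).
\end{proof}

We need the following form of the estimate of \cite{LZ2011}, in which the
matrix may vary.

\begin{proposition}\label{prop:concentration}
In case \textup{(R)}, $\rho\in\Gamma_N$ for some $N$, and
$\mu^\infty=\sigma\sum_{s=1}^N\delta_{p_s^*}$ for a critical point $p^*$
of $F$. The ratios $\ell_s/\ell_{s'}$ are bounded.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:height}(b), $z_i\ge c\ell_s$ for all $i,s$, and
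$z_i\le C\ell_s$ if $\sigma_i^s>0$. Since $\sum_s\sigma^s=\rho/2\pi$ is
positive, all $z_i$ and $\ell_s$ are comparable. Let
$\zeta:=\lim z/|z|$. Then
\begin{equation}\label{eq:KKT}
 \zeta=a_sq(\sigma^s)+\nu^s,\qquad a_s>0,\quad\nu^s\ge0,\quad
 \nu^s\cdot\sigma^s=0 .
\end{equation}
If $\sigma^s\ne\sigma^{s'}$, Lemma~\ref{lem:algebra}(b) gives
$\zeta\cdot(\sigma^{s'}-\sigma^s)>0$, and exchanging $s,s'$ gives the
opposite inequality. Thus all $\sigma^s$ agree, and $\rho\in\Gamma_J$.
Finally, pass to the limit in \eqref{eq:force0} and use
\eqref{eq:intrinsic}.
\end{proof}

\subsection{Comparison with the entire profile}

From now on in this section, $A^k=A$, $\rho\in\Gamma_N$, and
$\rho^k=(1+t)\rho$ with $t=t_k\to0$. In case (R), the rescaled limit at
each $p_s^*$ is a translate of a dilate of $v$. The function $v_1$ has a
strict maximum at $0$. Hence we can choose a local maximum point
$p_s\to p_s^*$ of $V_1$, and redefine $\lambda_s=e^{\ell_s}$ by
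$V_1(p_s)=v_1(0)+2\ell_s$, so that the following properties hold with
$\varepsilon_s=1$. Here $D_s:=\{|x-p_s|<r\}$ in a normalized chart at
$p_s^*$, and $r>0$ is small and fixed.
\begin{enumerate}[label=(B\arabic*)]
\item $V_i\le2\ell_s+C$ on $D_s$, and
$V_i(p_s+y/\lambda_s)-2\ell_s\to v_i(y)$ in $C^1_{\rm loc}$.
\item $d^s:=\mu(D_s)-\sigma\to0$. The density of $\mu$ is $O(\delta)$ in
a fixed neighborhood of $\partial D_s$. With $|d|:=\max_s|d^s|$, the
exterior mass $\tau:=\mu(M\setminus\bigcup_sD_s)$ is $O(\delta+|d|)$.
\item $0<\varepsilon_s\le1$, $R_s:=\varepsilon_s\lambda_s\to\infty$, and
on $D_s$,
\[
 h_i\le Ch_i(p_s),\qquad
 |\nabla^j\log h_i|\le C(\varepsilon_s+|x-p_s|)^{-j}\quad(j=1,2).
\]
\end{enumerate}
This subsection uses only (B1)--(B3) and the choice of $p_s,\lambda_s$.
The case $\varepsilon_s\to0$ occurs in Section~\ref{sec:5}. Set
\[
 E_s:=R_s^{-\alpha},\qquad E:=\max_sE_s,\qquad
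 \Lambda^s:=\Lambda(\sigma+d^s),
\]
and fix $\eta\in(\alpha,\widehat q)$. On $D_s$ put $x=p_s+y/\lambda_s$
and $f_i(y):=\lambda_s^{-2}e^{V_i(x)}$, and extend $f_i$ by zero. By
(B3),
\begin{equation}\label{eq:psi-osc}
 |x-p_s|+|x-p_s||\nabla\psi_i(x)|+|\psi_i(x)-\psi_i(p_s)|
 \le CE_s|y|^\alpha\qquad\text{on }D_s .
\end{equation}

The mass defect $d^s$ controls the distance to the fixed profile $v$.

\begin{lemma}\label{lem:comparison}
We have $f_i\le C(1+|y|)^{-2-\eta}$. On $D_s$,
\begin{align}
 \log f_i(y)&=v_i(y)+\psi_i(x)-\psi_i(p_s)
 +O\bigl((|d^s|+E_s)\log(2+|y|)\bigr),\label{eq:profile}\\
 z&=\psi(p_s)-\fc+\ell_s(q+Ad^s)+O(|d^s|+E_s).\label{eq:match0}
\end{align}
\end{lemma}

\begin{proof}
We omit $s$, so that $d=d^s$ and $E=E_s$ in this proof. By
\eqref{eq:rep}, (B1) and (B3),
\[
 \log f_i(y)\le C+\sum_j\frac{a_{ij}}{2\pi}
 \int\log\frac{|y'|}{|y-y'|}\,f_j(y')\,dy' .
\]
Fix a large $\varrho$ and let $|y|\ge2\varrho$. For $|y'|\le\varrho$ the
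kernel is at most $\log(2\varrho/|y|)$, and this region carries almost
all the mass. Elsewhere the kernel is at most
$\log(1+|y|)+\log^+(1/|y-y'|)$, and $f_j$ is bounded. Since
$m_i>2+\eta$, the first assertion follows.

Define on $\R^2$
\[
 \omega_i:=\sum_ja_{ij}\cN[f_j-e^{v_j}]+\gamma_i,\qquad
 \gamma:=\psi(p)-z-\fc+\ell(q+Ad).
\]
By \eqref{eq:rep}, $\omega_i$ is the remainder in \eqref{eq:profile}. It
tends to zero locally uniformly. Let
$\mathfrak m:=\max_i\sup(1+|y|)^{-\alpha}|\omega_i|<\infty$. The decay of
$f_j$ and $e^{v_j}$, together with \eqref{eq:psi-osc}, gives
\begin{equation}\label{eq:dominate}
 |f_j-e^{v_j}|\le C(\mathfrak m+E)(1+|y|)^{\alpha-2-\eta}.
\end{equation}
This also holds outside the rescaled disk, where $E|y|^\alpha\ge c$.
Evaluating $\omega$ first at $0$ and then at $y$, we obtain
\begin{equation}\label{eq:omega}
 |\gamma|\le C(\mathfrak m+E),\qquad
 |\omega(y)|\le C(\mathfrak m+E)\log(2+|y|).
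\end{equation}
It remains to show that $\mathfrak m\le C(|d|+E)$.

Suppose that $(|d|+E)/\mathfrak m\to0$. Then $\omega/\mathfrak m$
converges in $C^1_{\rm loc}$ to some $Z$. By \eqref{eq:omega}, the
supremum defining $\mathfrak m$ is attained in a fixed ball, so $Z\ne0$.
By \eqref{eq:dominate} and dominated convergence,
\[
 Z_i=\sum_ja_{ij}\cN[e^{v_j}Z_j]+\text{const},\qquad
 \int_{\R^2}e^{v_j}Z_j=\lim\frac{2\pi d_j}{\mathfrak m}=0 .
\]
Hence $Z$ is a bounded solution of the linearized system. The choice of
$p$ and $\lambda$ gives $\omega_1(0)=0$ and
$\nabla\omega_1(0)=-\lambda^{-1}\nabla\psi_1(p)=O(E)$. Thus $Z_1(0)=0$
and $\nabla Z_1(0)=0$. Since $D^2v_1(0)$ is negative definite,
Theorem~\ref{thm:entire} gives $Z=0$, a contradiction.
\end{proof}

We can now write the equations for the centers, scales and masses.
Abbreviate $\sh_{i,s}=\sh_{i,s}(\cdot\,;p)$. Let
$\mathcal A_{i,s}(\varrho)$ be the mean of
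$(x-p_s)\cdot\nabla\sh_{i,s}(x)/\sh_{i,s}(p_s)$ over $|x-p_s|=\varrho$.
Thus
\[
 \mathcal A_{i,s}(\varrho)=\frac1{2\pi\sh_{i,s}(p_s)}
 \int_{|x-p_s|<\varrho}\Delta\sh_{i,s}\,dx .
\]
Set
\[
 Y_s:=\sum_i\int_0^r\mathcal A_{i,s}(\varrho)\,
 \lambda_s^2e^{v_i(\lambda_s\varrho)}\varrho\,d\varrho .
\]
If $\varepsilon_s=1$, then $\mathcal A_{i,s}(\varrho)=O(\varrho^2)$, and
hence $Y_s=O(\Psi(\lambda_s))$.

\begin{proposition}\label{prop:reduced}
For every $s$ we have $\delta+|\Lambda^s|\le CE_s$, and
\begin{align}
 z+\fc&=B^s(p)+\ell_s(q+Ad^s)-\tfrac12\varphi(p_s)q+O(|d|+E),
 \label{eq:match}\\
 \nabla_{p_s}F(p)&=O\bigl(\varepsilon_s^{-1}(|d|+E)\bigr),
 \label{eq:force}\\
 \Lambda^s&=\frac r\pi\sum_i\int_{\partial D_s}e^{V_i}-2Y_s
 +O\bigl(E(|d|+E)\bigr).\label{eq:defect}
\end{align}
Here $B^s$ and $F$ are formed with $h^k$. Moreover,
\begin{gather}
 \frac{N\Lambda_N(\rho^k)}{1+t}
 =\sum_s\la d^s,d^s\ra+\sum_s\Lambda^s-2q\cdot\tau,\label{eq:mass}\\
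 \sum_s\la d^s,d^s\ra\le-c|d|^2+CE^2.\label{eq:negative}
\end{gather}
If $\tau=O(\delta)$, and $\widetilde B$ is the mean of the $B^s(p)$ with
weights proportional to $1/\ell_s$, then
\begin{equation}\label{eq:d}
 d^s=\ell_s^{-1}\Pi\bigl(\widetilde B-B^s(p)\bigr)+O(E)+o(|d|).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:match0}, $z_i\ge\alpha\ell_s-C$, so $\delta\le CE_s$. The
integrals $\int|y|^\alpha f_i\,dy$ are bounded. Hence \eqref{eq:psi-osc}
and \eqref{eq:poh} give $\Lambda^s=O(E_s)$ and
$\int_{D_s}|x-p_s|\,d\mu=O(E_s)$. By (B2) and \eqref{eq:psi},
\begin{equation}\label{eq:replace}
 \|\psi_i-\log\sh_{i,s}\|_{C^1(\overline{D_s})}\le C(|d|+E).
\end{equation}
With \eqref{eq:intrinsic}, this turns \eqref{eq:match0} into
\eqref{eq:match}. By (B3), $\nabla\log\sh_{i,s}$ is
$O(\varepsilon_s^{-1})$ and differs from its value at $p_s$ by
$O(\varepsilon_s^{-1}E_s|y|^\alpha)$. Thus \eqref{eq:force0} gives
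\eqref{eq:force}. Lemma~\ref{lem:comparison} and \eqref{eq:replace} give
\[
 \Bigl|f_i(y)-e^{v_i(y)}\frac{\sh_{i,s}(x)}{\sh_{i,s}(p_s)}\Bigr|
 \le C(|d|+E)\frac{\log(2+|y|)}{(1+|y|)^{2+\eta}}\qquad\text{on }D_s .
\]
Inserting this and \eqref{eq:replace} in \eqref{eq:poh}, and using
\eqref{eq:psi-osc}, we obtain \eqref{eq:defect}.

We have $\sum_sd^s=Nt\sigma-\tau$ and
$\Lambda_N(\rho^k)=-2t(1+t)\,q\cdot\sigma$. Summing \eqref{eq:taylor}
over $s$ gives \eqref{eq:mass}. The same identity gives
$q\cdot d^s=O(E+|d|^2)$, and \eqref{eq:negative} follows from
Lemma~\ref{lem:algebra}(a).

Let $\tau=O(\delta)$. The bound on $q\cdot d^s$ shows that $t$, and hence
$\sum_sd^s$, is $O(E+|d|^2)$. Applying $\Pi$ to \eqref{eq:match} gives
\[
 d^s=\ell_s^{-1}\Pi\bigl(z+\fc-B^s(p)\bigr)+O(E)+o(|d|).
\]
Summation yields
$(\sum_s\ell_s^{-1})\,\Pi(z+\fc-\widetilde B)=O(E)+o(|d|)$, and
\eqref{eq:d} follows.
\end{proof}

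\subsection{The parameter expansion}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}\textup{(i)}]
We are in case (R), so $\varepsilon_s=1$ and $\tau=O(\delta)$. By
Proposition~\ref{prop:concentration} and \eqref{eq:d}, $|d|=O(L^{-1})$.
Then \eqref{eq:match} gives $\ell_s=L+O(1)$, and \eqref{eq:d} gives
$Ld^s\to\xi^s(p^*)$. Since $\sum_s\xi^s=0$, averaging \eqref{eq:match}
yields
\begin{equation}\label{eq:z}
 z=\bar B(p^*)-\fc+Lq+o(1),\qquad \ell_s-L\to\vartheta_s(p^*).
\end{equation}
The last two terms in \eqref{eq:mass} are $O(E)=O(e^{-\alpha L})$. This
proves \eqref{eq:unbalanced}.

Let $p^*$ be balanced, and write $\Psi=\Psi(e^L)$. Recall that
$E^2=o(\Psi)$. By \eqref{eq:defect},
\begin{gather*}
 2q\cdot\tau-\sum_s\Lambda^s=X+2\sum_sY_s+O(E|d|)+o(\Psi),\\
 X:=\frac1\pi\sum_i\Bigl(2\pi q_i\tau_i
 -r\sum_s\int_{\partial D_s}e^{V_i}\Bigr).
\end{gather*}
Denote by $o_r(1)$ a quantity that tends to zero when first
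$k\to\infty$ and then $r\to0$. Outside the disks,
$u_i\to2\pi m_i\sum_sG(\cdot,p_s^*)$ uniformly. Hence
\begin{align*}
 2\pi e^{z_i}\tau_i&\to\int_{M_r}h_ie^{2\pi m_i\sum_sG(\cdot,p_s^*)}dV_g,\\
 re^{z_i}\int_{\partial D_s}e^{V_i}
 &\to2\pi r^{-q_i}\bigl(e^{B_i^s(p^*)}+O(r^2)\bigr).
\end{align*}
If $\widehat q<2$, then \eqref{eq:z} gives $X=(N\cL(p^*)+o_r(1))\Psi$.
Also $|Y_s|\le Cr^{2-\widehat q}\Psi$, with $C$ independent of $r$. If
$\widehat q=2$, then $X=O(\delta)=o(\Psi)$, and
\[
 2Y_s=\sum_i\Bigl(\frac{\Delta\sh_{i,s}(0;p^*)}{e^{B_i^s(p^*)}}
 +o_r(1)\Bigr)e^{\fc_i}\lambda_s^{-2}\log\lambda_s .
\]
Here $\lambda_s^{-2}e^{-B_i^s}=(1+o(1))e^{-2L-\bar B_i}$ by balance and
\eqref{eq:z}. In both cases, \eqref{eq:mass} becomes
\[
 \frac{N\Lambda_N(\rho^k)}{1+t}
 =\sum_s\la d^s,d^s\ra+O(E|d|)-\bigl(N\cL(p^*)+o_r(1)\bigr)\Psi .
\]
By \eqref{eq:negative}, the sum of the first two terms is at most $CE^2$.
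Since the left side and $L$ do not depend on $r$, this proves
\eqref{eq:balanced}.

If $p^*$ is nondegenerate, \eqref{eq:force} gives $|p-p^*|=O(|d|+E)$.
Balance at $p^*$ then gives $\Pi(\widetilde B-B^s(p))=O(|d|+E)$. By
\eqref{eq:d}, $|d|=O(E)$. The first two terms are therefore $o(\Psi)$,
and equality holds.
\end{proof}

\section{The degree at a blow-up configuration}\label{sec:4}

\subsection{Solutions of prescribed norm}

Fix $\rho\in\Gamma_N$ and $t_0:=1/(2N)$. For $|t|\le t_0$, the parameter
$(1+t)\rho$ is resonant only at $t=0$. The solutions at this parameter
are the zeros of
\[
 \Phi(u,t)_i:=u_i-(1+t)\sum_ja_{ij}\rho_j\,
 G*\frac{h_je^{u_j}}{\int_Mh_je^{u_j}dV_g}.
\]
Let $\gamma\colon\mathcal H\times\R\to\R$ be continuous and bounded on
bounded sets. Then $(\Phi,\gamma)$ is a compact perturbation of the
identity. For a compact, relatively open subset $Z$ of its zero set,
denote by $\deg(\Phi,\gamma;Z)$ the Leray--Schauder degree on a small
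neighborhood of $Z$. It changes sign with $\gamma$. For $\gamma=t-t_1$,
it is the degree of $\Phi(\cdot,t_1)$ around $Z$.

The next lemma compares different choices of $\gamma$.

\begin{lemma}\label{lem:cobordism}
Let $\mathcal Z$ be relatively open in $\Phi^{-1}(0)$. Suppose that
$Z:=\mathcal Z\cap\{\max_j\gamma_j\le0\}$ is compact, and that no two of
the finitely many functions $\gamma_j$ vanish at the same point of $Z$.
Then $\sum_j\deg(\Phi,\gamma_j;Z\cap\{\gamma_j=0\})=0$.
\end{lemma}

\begin{proof}
By additivity, the sum is the degree of $(\Phi,\max_j\gamma_j)$ on a
small neighborhood of $Z$. The maps $(\Phi,\theta+\max_j\gamma_j)$,
$\theta\ge0$, have no zero on its boundary, and no zero in it for large
$\theta$.
\end{proof}

Let $p^*$ be an isolated critical point of $F$. Choose disjoint closed
disks $U_s$ about the $p_s^*$ such that $p^*$ is the only critical point
in $U:=\prod_sU_s$. Say that a zero $(u,t)$ of $\Phi$ is \emph{localized}
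in $U$ if $|t|\le t_0$ and $\mu_1(U_s)\ge\sigma_1/2$ for every $s$. By
Proposition~\ref{prop:concentration}, unbounded sequences of localized
zeros concentrate at $p^*$ and have $t\to0$. In particular, these
inequalities are strict when $\|u\|$ is large. Let $Z_R(p^*)$ be the set
of localized zeros with $\|u\|=R$. For large $R$, we may define
\[
 \iota_R(p^*):=\deg\bigl(\Phi,\|u\|-R;Z_R(p^*)\bigr).
\]

In the scalar case every configuration is balanced. We use the following
result of Chen and Lin. The sign of $t$ is given by \cite{CL2002}. The
local degree is the computation from which \cite{CL2003} obtains the jump
of the degree at $8\pi N$; it agrees with the indices at infinity in
\cite{ABL,ABA}.

\begin{theorem}\label{thm:CL}
Let $n=1$ and $A=(1)$. Suppose that $h$ is smooth, $F$ is Morse, and
$\cL\ne0$ at every critical point. Let $p^*$ be a critical point and let
$R$ be large. At all zeros localized near $p^*$ with $\|u\|\ge R$, the
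sign of $t$ is that of $\cL(p^*)$. For each sufficiently small $t$ of
this sign, the degree of $\Phi(\cdot,t)$ around these zeros is
$\operatorname{sign}(t)(-1)^{N+\ind(p^*)}$.
\end{theorem}

\subsection{Deformation to the scalar equation}

The side from which blow-up occurs can change under a deformation of the
system. The number $\iota_R$ does not depend on that side.

\begin{proposition}\label{prop:local-degree}
For all large $R$, $\iota_R(p^*)$ equals $(-1)^{N-1}$ times the Brouwer
index of $\nabla F$ at $p^*$.
\end{proposition}

\begin{proof}
Consider first the situation of Theorem~\ref{thm:CL}, and let
$\epsilon:=\operatorname{sign}\cL(p^*)$. Choose a small $t_1>0$ with
$\epsilon t>t_1$ on the compact set $Z_R(p^*)$. Apply
Lemma~\ref{lem:cobordism} to the localized zeros with $\|u\|>R-1$, and to
$\gamma_1=R-\|u\|$ and $\gamma_2=t_1-\epsilon t$. Compactness follows
from Proposition~\ref{prop:concentration}. We obtain
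\[
 -\iota_R(p^*)-\epsilon\cdot\epsilon(-1)^{N+\ind(p^*)}=0,
\]
which is the assertion.

For the system, choose a smooth scalar weight $\widetilde h$, close to
$\bar h$ in $C^1$, to which Theorem~\ref{thm:CL} applies. To find it,
first make the reduced functional Morse. Then add to the logarithm of the
weight a small multiple of a function that has zero value, zero gradient
and positive Laplacian at every entry of every critical point. This
preserves the critical set and changes each $\cL$ strictly monotonically.

Let $Q$ be the orthogonal projection onto $\sigma^\perp$, and set
\[
 A_\kappa:=\frac4{\one\cdot\sigma}\,\one\one^T-\kappa Q .
\]
Then $A_\kappa\sigma=4\cdot\one$, and $A_\kappa$ satisfies \eqref{eq:H}
for small $\kappa>0$. Join $A$ to such an $A_\kappa$, and each $\log h_i$
to $\log\widetilde h$, by segments. Along this path \eqref{eq:H} holds
and $\rho\in\Gamma_N$. The reduced functional stays $C^1$-close to $F$ on
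$U$, so it has no critical point on $\partial U$. By
Proposition~\ref{prop:concentration}, the inequalities defining
localization are strict for all localized zeros of large norm, uniformly
along the path. Hence the degree around the localized zeros of norm $R$
is constant.

Now let $\kappa$ decrease to zero. We claim that the zero set does not
change. Given a zero $(u,t)$, set $\rho':=(1+t)\rho$ and
\[
 f_i:=\frac{\widetilde he^{u_i}}{\int\widetilde he^{u_i}},\qquad
 w:=\frac4{\one\cdot\sigma}\sum_j\rho_j'\,G*f_j,\qquad
 f:=\frac{\widetilde he^{w}}{\int\widetilde he^{w}},\qquad
 g_i:=\rho'_i(f_i-f).
\]
Since $Q\rho'=0$, we have $u_i-w=-\kappa\sum_jQ_{ij}G*g_j$. Therefore
\[
 0\le\sum_i\rho_i'\int_M(f_i-f)(\log f_i-\log f)
 =-\kappa\sum_{i,j}Q_{ij}\int_Mg_i\,G*g_j\le0 .
\]
Thus $u_i=w$ for all $i$, and $w$ solves the scalar equation with
parameter $8\pi N(1+t)$. Conversely, every such $w$ gives a zero. This
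proves the claim.

At $\kappa=0$, the compact part of $\Phi$ takes values in
$\{u_1=\cdots=u_n\}$. By the reduction property of the degree,
$\iota_R(p^*)$ equals the corresponding degree for the scalar equation
with weight $\widetilde h$. By the first step, this is the sum of
$(-1)^{N-1+\ind(p)}$ over the critical points in $U$ of the perturbed
functional. The assertion follows.
\end{proof}

\section{Existence and nonexistence}\label{sec:5}

\subsection{A min--max scheme below the hypersurface}

We need solutions on the lower side of $\Gamma_N$ also when
$\mathsf D_N=0$. In this subsection,
\[
 N\ge2,\qquad 8\pi(N-1)<\fn(\rho)<8\pi N,
\]
and we normalize $h_i\ge1$. Let $\mathcal P$ be the set of
$f\in L^2(M)^n$ with $f_i\ge0$ and $\int_Mf_i=\rho_i$. Set
\[
 \operatorname{Ent}(f):=\sum_i\int_Mf_i\log\frac{f_i}{\rho_ih_i},\qquad
 \mathcal E(f):=\operatorname{Ent}(f)
 -\frac12\sum_{i,j}a_{ij}\int_Mf_i\,G*f_j .
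\]

The following is a local form of the logarithmic
Hardy--Littlewood--Sobolev inequality for systems \cite{CSW,SW}.

\begin{lemma}\label{lem:HLS}
Let $\gamma<8\pi$ and $r>0$. There is $C_0$ such that
$\mathcal E(f)\ge-C_0$ whenever $f\in\mathcal P$ and
$\fn(\int_{B_r(x)}f)\le\gamma$ for all $x\in M$.
\end{lemma}

\begin{proof}
Fix a small $\kappa>0$ and then a large $s_0$. We have
\[
 G(x,y)\le C+\frac1{2\pi}\int_{s_0}^\infty
 \mathbb I\{d_g(x,y)<e^{-s}\}\,ds .
\]
Let $f_i^s:=f_i\,\mathbb I\{f_i>e^{(2-\kappa)s}\}$. Replacing $f$ by
$f^s$ changes $\iint_{d_g<e^{-s}}f_i(x)f_j(y)$ by $O(e^{-\kappa s})$.
Set $\varrho:=e^{-s}/\kappa\le r$. Since $\fn$ is nondecreasing, the
vector $\xi(x'):=\int_{B_\varrho(x')}f^s$ satisfies
$\la\xi,\xi\ra\le\gamma\,\one\cdot\xi$. Integrate this inequality in
$x'$. If $d_g(x,y)<e^{-s}$, then $B_\varrho(x)\cap B_\varrho(y)$ contains
$B_{(1-\kappa)\varrho}(x)$. Hence
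\[
 (1-\kappa)^3\sum_{i,j}a_{ij}\iint_{d_g<e^{-s}}f_i^s(x)f_j^s(y)
 \le(1+\kappa)\gamma\sum_i\int_Mf_i^s .
\]
Integration in $s$ gives
\[
 \frac12\sum_{i,j}a_{ij}\int_Mf_i\,G*f_j\le C+
 \frac{(1+\kappa)\gamma}{4\pi(2-\kappa)(1-\kappa)^3}
 \sum_i\int_Mf_i\log^+f_i .
\]
The coefficient is less than one for small $\kappa$.
\end{proof}

Let $\mathcal B$ be the space of probability measures on $M$ supported on
at most $N-1$ points. We use three known facts.
\begin{itemize}
\item $\mathcal B$ is not contractible \cite{DM,Djadli}.
\item For the Kantorovich distance, a neighborhood of $\mathcal B$ in the
probability measures admits a retraction $\varpi$ onto $\mathcal B$
\cite{BJMR}.
\item There are $\phi_{\lambda,\nu}\in\oH$, continuous in $\lambda\ge1$
and $\nu\in\mathcal B$, with the following property
\cite{Djadli,Malchiodi}. As $\lambda\to\infty$, uniformly in $\nu$, the
densities $f_{\lambda,\nu}:=e^{\phi_{\lambda,\nu}}/\int
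e^{\phi_{\lambda,\nu}}$ tend to $\nu$, and
$\frac12\|\phi_{\lambda,\nu}\|^2-a\log\int e^{\phi_{\lambda,\nu}}
\to-\infty$ for every $a>8\pi(N-1)$.
\end{itemize}

\begin{proposition}\label{prop:chamber}
For every $h\in\mathcal W$, system \eqref{eq:system} has a solution at
$\rho$.
\end{proposition}

\begin{proof}
We first reduce to one unknown function. Solutions are the critical
points of
\[
 J_\rho(u):=\frac12\sum_{i,j}a^{ij}\int_M\nabla u_i\cdot\nabla u_j
 -P_\rho(u),\qquad
 P_\rho(u):=\sum_i\rho_i\log\int_Mh_ie^{u_i}\ge0 .
\]
Set $k_0:=\one\cdot A^{-1}\one>0$ and
$\widehat c:=A^{-1}\one/k_0\ge0$. Write $u=w\one+u'$, with
$w=\widehat c\cdot u$ and $\widehat c\cdot u'=0$. By
Lemma~\ref{lem:algebra}, the quadratic part of $J_\rho$ is
$J_0(u)=\frac{k_0}2\|w\|^2-\frac12\|u'\|_*^2$, for an equivalent Hilbert
norm $\|\cdot\|_*$. Since $P_\rho$ is convex,
\[
 I_\rho(w):=\max_{u'}J_\rho(w\one+u')
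\]
is attained at a unique point $u(w)$. This point depends smoothly on $w$
and is bounded when $w$ is bounded. Critical points of $I_\rho$ give
solutions, and $\nabla I_\rho-k_0\operatorname{Id}$ is compact.
H\"older's inequality gives
$\log\int e^w\le\sum_i\widehat c_i\log\int e^{u_i}$. Hence
\begin{equation}\label{eq:coercive}
 I_\rho(w)\ge J_\rho(w\one)\ge\frac{k_0}2\|w\|^2
 -C\bigl(1+P_\rho(u(w))\bigr).
\end{equation}

For $f\in\mathcal P$, set
\[
 \mathcal J(w,f):=\operatorname{Ent}(f)+
 \max_{u'}\Bigl(J_0(w\one+u')-\int_Mf\cdot(w\one+u')\Bigr).
\]
This is convex in $f$. Let $f[w]\in\mathcal P$ have components
proportional to $h_ie^{u_i(w)}$, and let $w[f]:=k_0^{-1}\sum_iG*f_i$.
Then
\begin{equation}\label{eq:duality}
 I_\rho(w)=\mathcal J(w,f[w])=\min_f\mathcal J(w,f),\qquad
 \mathcal E(f)=\mathcal J(w[f],f)=\min_w\mathcal J(w,f).
\end{equation}
Indeed, Jensen's inequality gives
$\operatorname{Ent}(f)-\int f\cdot u\ge-P_\rho(u)$, so
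$\mathcal J\ge I_\rho$. For $f=f[w]$, the maximum in $\mathcal J$ is
attained at $u(w)$, where Jensen's inequality is an equality. The second
formula computes the critical value of the quadratic functional
$J_0(u)-\int f\cdot u$.

We next map low sublevels of $\mathcal E$ to $\mathcal B$. Fix
$\fn(\rho)/N<\gamma<8\pi$ and a small $r$. Let
$\chi_x:=\min\{1,(2-d_g(x,\cdot)/r)_+\}$. For a nonnegative vector
measure $f$ of mass $\rho$, set
\[
 \omega_f(x):=\Bigl(\fn\Bigl(\int_M\chi_x\,df\Bigr)-\gamma\Bigr)_+ .
\]
By superadditivity, $\{\omega_f>0\}$ contains at most $N-1$ points at
mutual distances at least $4r$. If $\omega_f\not\equiv0$, the probability
measure $\widehat\omega_f$ proportional to $\omega_f\,dV_g$ is therefore
within $4r$ of $\mathcal B$. Set $\Theta(f):=\varpi(\widehat\omega_f)$.
This map is weakly continuous. It is defined on $\{\mathcal E<-C_0\}$ by
Lemma~\ref{lem:HLS}. It is also defined at $\rho\nu$ for
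$\nu\in\mathcal B$, since $\nu$ has an atom of mass at least $1/(N-1)$.
The segment from $\nu$ to $\widehat\omega_{\rho\nu}$ is supported within
$2r$ of $\operatorname{supp}\nu$. Thus $\nu\mapsto\Theta(\rho\nu)$ is
homotopic to the identity of $\mathcal B$.

Let $a:=\fn(\rho)$, $\phi=\phi_{\lambda,\nu}$ and $f=f_{\lambda,\nu}$.
Since $a\int f\phi\le\frac12\|\phi\|^2+\frac{a^2}2\int f\,G*f$,
\begin{align*}
 \mathcal E(\rho f)
 &\le(\one\cdot\rho)\Bigl(\int_Mf\log f-\frac a2\int_Mf\,G*f\Bigr)\\
 &\le\frac{\one\cdot\rho}a\Bigl(\frac12\|\phi\|^2-a\log\int_Me^\phi\Bigr)
 \to-\infty .
\end{align*}
Fix a large $\lambda$, and set $w_\nu:=w[\rho f_{\lambda,\nu}]$. By
\eqref{eq:duality}, $I_\rho(w_\nu)<-C_0-2$. By \eqref{eq:duality} and the
convexity of $\mathcal J(w_\nu,\cdot)$, we have $\mathcal E<-C_0$ on the
segment from $f[w_\nu]$ to $\rho f_{\lambda,\nu}$. Following this segment
and then letting $\lambda\to\infty$ shows that
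$\nu\mapsto\Theta(f[w_\nu])$ is homotopic to the identity. Since
$\mathcal E(f[w])\le I_\rho(w)$ and $\mathcal B$ is not contractible,
every continuous extension $\mathsf w$ of $\nu\mapsto w_\nu$ to the cone
over $\mathcal B$ satisfies $\max I_\rho\circ\mathsf w\ge-C_0$.

We conclude with Struwe's monotonicity argument \cite{Struwe}. For
$\theta<1$ close to one, set
$c(\theta):=\inf_{\mathsf w}\max I_{\theta\rho}\circ\mathsf w$. This
function is nonincreasing and at least $-C_0$, while
$I_{\theta\rho}(w_\nu)<-C_0-1$. Let $c$ be differentiable at $\theta$.
For $\theta'\uparrow\theta$, choose $\mathsf w$ with
$\max I_{\theta'\rho}\circ\mathsf w\le c(\theta')+\theta-\theta'$. Let
$w$ be a point of its image with
$I_{\theta\rho}(w)\ge c(\theta)-(\theta-\theta')$, and let $u$ be the
maximizer defining $I_{\theta\rho}(w)$. Then
\[
 (\theta-\theta')P_\rho(u)\le I_{\theta'\rho}(w)-I_{\theta\rho}(w)
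 \le C(\theta-\theta').
\]
By \eqref{eq:coercive} for $\theta\rho$, all such $w$ lie in a fixed
ball. If there were no bounded Palais--Smale sequence at level
$c(\theta)$, a gradient deformation in a larger ball would lower
$\max I_{\theta\rho}\circ\mathsf w$ below $c(\theta)$. Hence such a
sequence exists, and a subsequence converges. Thus \eqref{eq:system} is
solvable at $\theta\rho$ for almost every $\theta<1$ close to one. By
Proposition~\ref{prop:concentration}, we may let $\theta\to1$.
\end{proof}

\subsection{Concentration for weights with a peak}

Let $\rho\in\Gamma_N$. Fix $o\in M$, a normalized chart at $o$, and a
cutoff $\chi$ supported in the chart and equal to one near $o$. For a
large $\beta$ and a smooth function $S'$, small in $C^2$, set
\[
 S:=2\pi\beta G(\cdot,o)+S',\qquad
 S_\varepsilon:=S-\frac\beta2\chi\log\Bigl(1+\frac{\varepsilon^2}{|x|^2}\Bigr).
\]
Near $o$, $S_\varepsilon+\frac\beta2\log(|x|^2+\varepsilon^2)$ is a fixed
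smooth function. Since $\Delta_gG(\cdot,o)=1$ away from $o$, we may
assume
\begin{equation}\label{eq:beta}
 \beta\widehat q>2,\qquad 2\Delta_gS+8\pi N-2K_g>0
 \quad\text{on }M\setminus\{o\},
\end{equation}
where $K_g$ is the Gauss curvature. Consider solutions at $\rho$ with
weights
\begin{equation}\label{eq:peaked}
 h_i=\exp(q_iS_\varepsilon+b_i),\qquad \varepsilon\to0,\qquad
 b\text{ convergent in }C^2(M)^n .
\end{equation}
This is case (P) of Section~\ref{sec:3}.

The peak carries either no mass or exactly one bubble.

\begin{lemma}\label{lem:peak}
Let $\beta$ be large, depending only on $A$ and $\rho$. Then
$\mu^\infty=\sigma\sum_{s=1}^N\delta_{p_s^*}$ with
$p^*\in\mathcal X_N$, and \textup{(B1)--(B3)} hold in one of the
following ways:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $p_s^*\ne o$ and $\varepsilon_s=1$ for all $s$;
\item $p_1^*=o$, $\varepsilon_1=\varepsilon$, $|p_1|=o(\varepsilon)$, and
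$\varepsilon_s=1$ for $s\ge2$. In this case $\tau=O(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_J$ be given by Lemma~\ref{lem:points}, let $D$ be a
small disk about $o$, and set $\sigma^0:=\mu^\infty(\{o\})$. By
\eqref{eq:poh},
\begin{equation}\label{eq:poh-peak}
 \Lambda(\sigma^0)=2\beta\lim\sum_iq_i
 \int_D\frac{|x|^2}{|x|^2+\varepsilon^2}\,d\mu_i\ge0 .
\end{equation}
Let $W:=\max_i\max_{\overline D}(V_i+2\log(|x|+\varepsilon))$.

Suppose that $W\to\infty$. Lemma~\ref{lem:height}(a) applies at a
maximizing point $p$, with $2\ell_0=\max_iV_i(p)$, because
$e^{\ell_0}(|p|+\varepsilon)\to\infty$. It gives $\sigma'\in\cM$ with
$\sigma'\le\sigma^0$. By \eqref{eq:poh-peak} and
Lemma~\ref{lem:algebra}(c), $\sigma^0=\sigma'$. The limit in
\eqref{eq:poh-peak} is then zero, so $|p|=o(\varepsilon)$. It follows
that $\varepsilon e^{\ell_0}\to\infty$ and $V_i\le2\ell_0+o(1)$ on $D$.

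Suppose that $W\le C$, and put $p=0$ and $\ell_0=|\log\varepsilon|$. We
have $|y|/|x-y|\le3$ outside the ball $|y-x|<(|x|+\varepsilon)/2$. Inside
this ball the density is $O((|x|+\varepsilon)^{-2})$. Hence
$\int_D\log(|y|/|x-y|)\,d\mu_j(y)\le C$. Comparing \eqref{eq:rep} at $x$
and at $0$, we obtain
\[
 e^{V_i(x)}\le C\varepsilon^{-2}(1+|x|/\varepsilon)^{-\beta q_i}.
\]
The rescaled measures are therefore tight. By \eqref{eq:poh-peak},
either $\sigma^0=0$ or $\Lambda(\sigma^0)>0$.

In both situations, Lemma~\ref{lem:height}(b) applies with
$\psi_i(p)=\beta q_i|\log\varepsilon|+O(1)$, and it gives
$z_i\ge c\ell_0$ for all $i$. As in
Proposition~\ref{prop:concentration}, all $z_i$, and all $\ell_s$ with
$\sigma^s\ne0$, are comparable. Thus \eqref{eq:KKT} holds for $s\ge1$,
and $\sigma^1=\cdots=\sigma^J$. If $\sigma^0=0$, then $J=N$ and
$\sigma^1=\sigma$. If $J=0$, then $\sigma^0=N\sigma$, and
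\eqref{eq:poh-peak} gives $N=1$.

Let $\sigma^0\ne0$ and $J\ge1$. Set $e:=\sigma^1-\sigma$ and $j:=N-J$, so
that $\sigma^0=j\sigma-Je$. By Lemma~\ref{lem:algebra}(b),
\[
 q\cdot e=-q(\sigma^1)\cdot e=-\tfrac12\la e,e\ra\ge0,
\]
with equality only for $e=0$. Since $q\cdot\sigma^0>0$, we have $j\ge1$.
At the peak,
\[
 \zeta=\beta aq+a_0q(\sigma^0)+\nu^0,\qquad \nu^0\ge0,\quad
 \nu^0\cdot\sigma^0=0,
\]
where $a=\lim|\log\varepsilon|/|z|\ge0$ and $a_0=\lim\ell_0/|z|>0$. Note
that $\nu^1\cdot e\le0\le\nu^0\cdot e$. Pairing this formula and
\eqref{eq:KKT} with $e$ gives
\begin{equation}\label{eq:peak-ineq}
 (a_1+\beta a)\,q\cdot e+a_0\,q(\sigma^0)\cdot e\le0 .
\end{equation}
If $j=1$, then $q(\sigma^0)\cdot e=(1+2J)\,q\cdot e$. Hence $e=0$ and
$\sigma^0=\sigma$. Suppose that $j\ge2$. If $\sigma^0\in\cM$, then
\[
 Jq(\sigma^0)\cdot e=(j-1)\,q(\sigma^0)\cdot\sigma
 +q(\sigma^0)\cdot(\sigma-\sigma^0)>0,
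\]
contrary to \eqref{eq:peak-ineq}. Otherwise $W\le C$ and $a=a_0$. For
each $J\le N-2$, the vectors $\sigma^1\in\cM$ with
$N\sigma-J\sigma^1\ge0$ and $\Lambda(N\sigma-J\sigma^1)\ge0$ form a
compact set that does not contain $\sigma$. On it, $q\cdot e\ge c$ and
$|q(\sigma^0)\cdot e|\le C$, with constants depending only on $A,\rho$.
This contradicts \eqref{eq:peak-ineq} for $\beta>C/c$.

Thus all nonzero masses equal $\sigma$. If $\sigma^0=\sigma$, then
$W\to\infty$. Recentering each bubble as in Section~\ref{sec:3} gives
(I) or (II). In case (I), the bound on $\tau$ in (B2) follows from
$\tau=-\sum_sd^s$.
\end{proof}

\subsection{Balancing the peak}

A bubble at the peak loses mass, whereas imbalance increases the total
mass. We therefore balance every critical configuration that contains
the peak. We take
\begin{equation}\label{eq:weights}
 h_i^\varepsilon:=\exp\bigl(q_iS_\varepsilon+(4-m_i)b_\varepsilon\bigr),
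\end{equation}
with a scalar function $b_\varepsilon$. Since
$\sum_i\sigma_i(4-m_i)=0$, we have $\log\bar h=2S_\varepsilon$. Thus the
reduced functional $F_\varepsilon$ does not depend on $b_\varepsilon$.
For $N=1$, let $S'=b_\varepsilon=0$. For $N\ge2$, define
\[
 F^o(p_2,\ldots,p_N):=2\sum_{s\ge2}S(p_s)
 +4\pi\sum_{s\ge1}\cG_s(o,p_2,\ldots,p_N).
\]

\begin{lemma}\label{lem:separate}
There are arbitrarily small $S'$ for which $F^o$ has finitely many
critical points, all nondegenerate, and two of them have a common entry
only if they agree up to permutation.
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{lem:collision} applies to $F^o$. Indeed, if $j$
entries tend to $o$, the sum of $p_s\cdot\nabla_{p_s}F^o$ over them tends
to $-2j(j-1)-(2\beta+4)j$. Hence the critical points stay in a compact
set, and we can make $F^o$ Morse. For all smooth $S'$ in a small $C^2$
neighborhood, the critical points are then the continuations of finitely
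many unordered configurations. In this neighborhood, choose $S'$ to
minimize the number of coincidences between entries of different
configurations. By minimality, every coincidence persists under small
perturbations.

Suppose that different configurations $p,p'$ have a common entry $y_1$.
Let $y_1,\ldots,y_j$ be the distinct points of $p\cup p'$. Perturb $S'$
by a function that equals $\xi_l\cdot x$ in a chart near each $y_l$. The
map $(\xi_l)\mapsto(y_l)$ is continuous. It is injective, because the
critical point equations recover the $\xi_l$ from the positions. By
invariance of domain, its image is open. Subtracting the two equations at
$y_1$ gives, on this open set,
\[
 \sum_{y\in p\setminus p'}\nabla_xG(y_1,y)
 =\sum_{y\in p'\setminus p}\nabla_xG(y_1,y).
\]
Thus $y\mapsto\nabla_xG(y_1,y)$ is constant on an open set. This is
impossible, since it is harmonic on $M\setminus\{y_1\}$ and unbounded
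near $y_1$.
\end{proof}

Fix such an $S'$. Let $\bar p=(o,\bar p_2,\ldots,\bar p_N)$ represent a
critical point of $F^o$. Near $(\bar p,0)$, the function
$F_\varepsilon(p)+\beta\log(|p_1|^2+\varepsilon^2)$ is smooth in
$(p,\varepsilon)$. Hence so is
\[
 \Upsilon(p,\varepsilon):=\bigl((|p_1|^2+\varepsilon^2)
 \nabla_{p_1}F_\varepsilon,\ \nabla_{p_2}F_\varepsilon,\ldots,
 \nabla_{p_N}F_\varepsilon\bigr).
\]
It vanishes at $(\bar p,0)$, where $D_p\Upsilon$ is block triangular with
diagonal blocks $-2\beta\operatorname{Id}$ and $D^2F^o$. The implicit
function theorem gives a smooth curve of zeros $\bar p(\varepsilon)$,
with $|p-\bar p(\varepsilon)|\le C|\Upsilon(p,\varepsilon)|$ near
$(\bar p,0)$.

By Lemma~\ref{lem:separate} and fixed cutoffs, we can choose smooth
functions $b_\varepsilon$, convergent in $C^2$ as $\varepsilon\to0$, that
vanish near $o$ and satisfy
\[
 b_\varepsilon=2\pi(\cG_1-\cG_s)(\bar p(\varepsilon))
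 \qquad\text{near }\bar p_s,\quad\text{for all }\bar p\text{ and }s\ge2 .
\]
Since $m-(4\cdot\one-m)=2q$, we have
$\Pi B^s(p)=(b_\varepsilon(p_s)+2\pi\cG_s(p))\Pi m$. Therefore, near each
$(\bar p,0)$,
\begin{equation}\label{eq:peak-balanced}
 |\Pi(B^s(p)-B^1(p))|\le C|p-\bar p(\varepsilon)|
 \le C|\Upsilon(p,\varepsilon)| .
\end{equation}

\begin{proposition}\label{prop:peak}
For small $\varepsilon$, system \eqref{eq:system} with weight
\eqref{eq:weights} has no solution at $\rho$. If $N=1$, the same holds
for all weights in a neighborhood of $h^\varepsilon$ in $\mathcal W$.
\end{proposition}

\begin{proof}
Otherwise there are solutions along a sequence $\varepsilon\to0$. If
$N=1$, we allow $\log h$ to differ from $\log h^\varepsilon$ by $o(1)$ in
$C^2$. These weights have the form \eqref{eq:peaked}, so
Lemma~\ref{lem:peak} and Proposition~\ref{prop:reduced} apply with $t=0$.

Consider case (I). By \eqref{eq:mass} and \eqref{eq:negative},
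\begin{equation}\label{eq:caseI}
 2q\cdot\tau+c|d|^2\le\sum_s\Lambda^s+CE^2 .
\end{equation}
Thus $|d|^2=O(E)$. The $\ell_s$ are comparable, so $\ell_s|d|\to0$. Then
\eqref{eq:match} gives $\ell_s=L+O(1)$ and
$\delta\asymp e^{-\widehat qL}$. In particular, $E^2=O(\delta)$. Insert
\eqref{eq:defect} in \eqref{eq:caseI} and absorb $E|d|$. We obtain
\[
 2q\cdot\tau\le C\delta-2\sum_sY_s .
\]
If $\widehat q<2$, then $Y_s=O(\delta)$. If $\widehat q=2$, then
$\Delta\log\sh_{i,s}>0$ by \eqref{eq:beta}, so $Y_s\ge0$. In both cases
$\tau=O(\delta)$. However, $u_i\ge-C$, so the disk $|x|<\varepsilon$
about $o$ gives $\tau_i\ge c\,\varepsilon^{2-\beta q_i}e^{-z_i}$. Since
$\beta\widehat q>2$, this is a contradiction.

Consider case (II). If $N\ge2$, then \eqref{eq:force} shows that $p^*$ is
one of the configurations $\bar p$, after relabeling, and that
$\Upsilon(p,\varepsilon)=O(|d|+E)$. By \eqref{eq:peak-balanced} and
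\eqref{eq:d},
\[
 |d|=O(E).
\]
For $N=1$ this follows from \eqref{eq:d} alone. Now
$B^1=\beta|\log\varepsilon|\,q+O(1)$, while $B^s=O(1)$ for $s\ge2$. Hence
\eqref{eq:match} gives
\[
 \ell_s=(1+O(|d|))\bigl((\beta+1)|\log\varepsilon|+\log R_1\bigr)+O(1)
 \qquad(s\ge2).
\]
This implies first $E\le R_1^{-\alpha/2}$, then $|d|\log R_1\to0$, and
then $\lambda_s/R_1\to\infty$ for $s\ge2$. Thus $E=E_1$. Also
$\delta\le C\varepsilon^{\beta\widehat q}R_1^{-\widehat q}$, by
\eqref{eq:match} with $s=1$. It follows that $\delta$, $E^2$, $|d|^2$ and
the $Y_s$ with $s\ge2$ are all $o(\Psi(R_1))$. By \eqref{eq:mass} and
\eqref{eq:defect},
\begin{equation}\label{eq:Y1}
 Y_1=o(\Psi(R_1)).
\end{equation}

On the other hand, $\sh_{i,1}$ is
$(|x|^2+\varepsilon^2)^{-\beta q_i/2}$ times a factor whose logarithm is
bounded in $C^2$, and $|p_1|=o(\varepsilon)$. Hence there is $r_1>0$ such
that $\Delta\sh_{i,1}\le-c\,\varepsilon^{-2}\sh_{i,1}(p_1)$ for
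$|x-p_1|\le r_1\varepsilon$. For $r_1\varepsilon\le|x-p_1|\le r$,
\[
 (x-p_1)\cdot\nabla\log\sh_{i,1}
 =-\beta q_i\frac{(x-p_1)\cdot x}{|x|^2+\varepsilon^2}+O(r)<0,
\]
provided $r$ was chosen small. Therefore
$\mathcal A_{i,1}(\varrho)\le-c\varrho^2/\varepsilon^2$ for
$\varrho\le r_1\varepsilon$, and $\mathcal A_{i,1}\le0$ on $(0,r)$. Thus
\[
 Y_1\le-cR_1^{-2}\sum_i\int_0^{r_1R_1}e^{v_i(\varrho)}\varrho^3\,d\varrho
 \le-c\Psi(R_1),
\]
which contradicts \eqref{eq:Y1}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}\textup{(ii)}]
By Proposition~\ref{prop:local-degree}, $Z_R(p^*)$ is nonempty for every
large $R$. As $R\to\infty$, its elements have $t\to0$ and concentrate at
$p^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Recall that $\Lambda_N((1+t)\rho)$ has the sign of $-t$. By
Theorem~\ref{thm:blowup}(i), a blow-up sequence with $t_k\le0$ can only
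concentrate at a balanced critical point with $\cL\le0$.

For small $t<0$ there is a solution at $(1+t)\rho$, by
Proposition~\ref{prop:chamber} if $N\ge2$ and by \eqref{eq:LZ} if $N=1$.
Under the hypothesis of (i), these solutions stay bounded as $t\to0$. A
subsequence converges to a solution at $\rho$.

Assume the hypothesis of (ii). By Theorem~\ref{thm:blowup}(i), a sequence
concentrating at $p^*$ eventually has $t_k<0$ if
$p^*\in\mathcal K_\infty^-$, and $t_k>0$ otherwise. Hence the solution
set at $t=0$ is compact. By Theorem~\ref{thm:blowup}(ii),
$\mathcal K_\infty^-$ is exactly the set of limits of blow-up sequences
with $t_k<0$. It is therefore closed, by a diagonal argument. Its points
are isolated, so it is finite by Lemma~\ref{lem:collision}.

For large $R$, the zeros of $\Phi$ with $\|u\|=R$ and $-t_0\le t\le0$
form the disjoint union of the sets $Z_R(p)$,
$p\in\mathcal K_\infty^-/\mathcal S_N$. None of them has $t=0$ or
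$t=-t_0$. Apply Lemma~\ref{lem:cobordism} to $\Phi^{-1}(0)$ and the
functions $t$, $-t_0-t$ and $\|u\|-R$. With \eqref{eq:LZ}, we obtain
\[
 \mathsf D(\rho)-\mathsf D_N
 +\sum_{p\in\mathcal K_\infty^-/\mathcal S_N}\iota_R(p)=0 .
\]
Proposition~\ref{prop:local-degree} gives
$\iota_R(p)=(-1)^{3N-1-\ind(p)}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:generic}
and~\ref{thm:nonexistence}]
At a nonresonant parameter, the system is solvable for every weight, by
Proposition~\ref{prop:chamber} and by \eqref{eq:LZ} with $N=1$. By
Proposition~\ref{prop:peak}, $\mathcal U_\rho$ is nonempty at every
resonant parameter, and it has interior points for $\rho\in\Gamma_1$.

Let $N\ge2$, and let $\Sigma$ be either $\Gamma_N$ or one of its points.
On $\Sigma\times\mathcal X_N$, consider
\[
 \Xi_h(\rho,p):=\bigl(\nabla F(p),\ (\Pi(B^s(p)-B^1(p)))_{s\ge2}\bigr).
\]
This is a $C^1$ section of a vector bundle of rank $2N+(n-1)(N-1)$, and
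its zeros are the balanced critical points. Fix a compact set
$\Sigma'\subset\Sigma$. By Lemma~\ref{lem:collision}, the zeros over
$\Sigma'$ stay in a compact set, locally uniformly in $h$. Hence the
weights for which $\Xi_h$ is transverse at all these zeros form an open
subset of $\mathcal W$. This set is dense. Indeed, we may take $h$
smooth, and variations of the values and gradients of $\log h$ at
$p_1,\ldots,p_N$ span the fiber, so parametric transversality applies.

At transverse zeros, the zero set has dimension
$\dim\Sigma-(n-1)(N-1)$. If $\Sigma$ is a point, this number is negative.
An open dense set of weights then has no balanced critical point, and
Theorem~\ref{thm:degree}(i) shows that $\mathcal U_\rho$ is nowhere
dense. This proves Theorem~\ref{thm:nonexistence}.

If $\Sigma=\Gamma_N$, the dimension is $(n-1)(2-N)$. Intersect the open
dense sets over all $N\ge2$ and over countable exhaustions of the
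$\Gamma_N$ by compact sets. For a weight in this residual set, there is
no balanced critical point over $\Gamma_N$ for $N\ge3$, and there are
finitely many over each compact subset of $\Gamma_2$.
Theorem~\ref{thm:degree}(i) now proves Theorem~\ref{thm:generic}.
\end{proof}

\end{document}
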